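\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\bP}{\mathbf P}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Plane Ovals with Algebraic Cauchy Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when a uniformly filled oval of a real algebraic plane curve attracts outside points algebraically, that is, when its exterior Cauchy transform is an algebraic function. First, we express the obstruction as a homology class on the normalization of the curve, with no assumption on monodromy. We then prove that ellipses are the only ovals of nonsingular projective curves with algebraic transform. H\"agg and Shapiro had obtained this after a generic affine change of coordinates. They also showed that, for two-transitive monodromy, the transform is algebraic exactly when the oval separates the normalization. We show that this equivalence is false in general. It holds for all curves of degree $m\ge2$ in $\bar z$ if and only if $m$ is prime, and the counterexamples are dense among smooth Jordan curves. Finally, we write down a convex counterexample and its transform in closed form.
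\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $p\in\R[x,y]$ be a polynomial of degree $d$ which is irreducible over $\C$. We use the coordinates $z=x+iy$, $w=x-iy$, and write $p(x,y)=P(z,w)$. Let $X$ be the normalization of the projective closure of the curve $P=0$. Let $m$ be the degree of $P$ in $w$, which is also the degree of the map
\[z:X\to\PP^1.\]
We denote by $G\subset S_m$ the monodromy group of this map. It is transitive.

By an \emph{oval} we mean a compact connected component of the real curve $p=0$ on which $\nabla p$ does not vanish. Let $\Omega\subset\R^2=\C$ be a bounded domain whose boundary is a union of ovals. The map $z\mapsto(z,\bar z)$ lifts the oriented boundary $\partial\Omega$ to a $1$-cycle $\gamma$ on $X$. The \emph{exterior Cauchy transform} of $\Omega$ is the function
\begin{equation}\label{cauchy}
\cC_\Omega(t)=\frac1\pi\int_\Omega\frac{dx\,dy}{t-z}=\frac1{2\pi i}\int_\gamma\frac{w\,dz}{t-z},\qquad |t|\gg0,
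\end{equation}
where the second equality is Green's formula. Up to a constant and complex conjugation, it is the force exerted by a uniform mass on $\Omega$ under the logarithmic potential. We call it \emph{algebraic} if it is algebraic over $\C(t)$. An oval is \emph{separating} if its lift is homologous to zero in $X$.

Let us recall what is known. The question of which integrals attached to an oval are algebraic begins with Newton. It was revived by Arnold and Vassiliev, who studied volumes of segments and potentials of algebraic layers by means of monodromy \cite{AV,V}. The domains with rational $\cC_\Omega$ are the quadrature domains of Aharonov and Shapiro \cite{AS}. A noncircular ellipse is the classical example whose transform is algebraic but not rational. For general Cauchy type integrals of algebraic functions, Pakovich, Roytvarf and Yomdin showed that algebraicity amounts to finiteness of a combinatorial monodromy \cite{PRY}. See also \cite{GP} for the related moment problem on Riemann surfaces.

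The closest work to ours is the recent paper of H\"agg and Shapiro \cite{HS}. They prove that a separating oval has algebraic transform, and that the converse holds if $G$ is two-transitive \cite[Thms. 1.1, 1.2]{HS}. They deduce that an oval of a nonsingular curve of degree $d\ge3$ has transcendental transform after a \emph{generic} real affine change of coordinates \cite[Cor. 1.3]{HS}. Since the Cauchy transform is not affine invariant, this does not decide the matter for a given oval. For instance, the group $G$ of the curve $x^4+y^4=1$ is imprimitive. Two problems are thus left open: whether genericity is needed for nonsingular curves, and whether an oval with algebraic transform must always separate.

We settle both problems. For nonsingular curves no genericity is needed, and the transform is algebraic only for ellipses. The point is that a decomposition of the correspondence $X\times_{\PP^1}X$ is cut out by equations of such low degree that it persists along the whole pencil $P=s$. Differentiating in $s$ then shows that the obstruction to algebraicity is detected by the form $dz/P_w$, whose integral over an oval is never zero. For singular curves, on the other hand, separation is not necessary. We construct nonseparating ovals with algebraic transform on curves of genus one.

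The paper is arranged as follows. In \S\ref{general} we attach to $\Omega$ a class $[e\gamma]\in H_1(X,\Q)$ whose vanishing is equivalent to algebraicity. Theorem \ref{nonsingular} is the characterization of ellipses, and its main ingredient is Proposition \ref{fixed form}. Theorems \ref{degrees} and \ref{density} determine the degrees $m$ in which separation can fail to be necessary, and show that the failures are dense. In \S\ref{concluding} we give an explicit example.

\section{The homology class of the transform}\label{general}

Let $B\subset\PP^1$ consist of $\infty$ and the zeros of the leading coefficient and of the discriminant of $P$ with respect to $w$. Then $X^\circ=X-z^{-1}(B)$ is an unramified covering of $\C-B$. After a small isotopy of $\gamma$, which changes neither \eqref{cauchy} nor $[\gamma]\in H_1(X,\Z)$, we may assume that $\gamma\subset X^\circ$.

Fix $b\in\C-B$ of large modulus, and let $w_1(t),\dots,w_m(t)$ be the roots of $P(t,w)=0$ for $t$ near $b$. Put
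\[K=\Big\{a\in\Q^m\ \Big|\ \sum a_i=0,\ \ \sum a_iw_i(t)\equiv0\Big\}.\]
By analytic continuation, $K$ is stable under $G$. Let $e=(e_{ij})$ be the orthogonal projector of $\Q^m$ with kernel $K$. It is a symmetric matrix commuting with $G$, and
\begin{equation}\label{ew}
\sum_je_{ij}w_j(t)=w_i(t).
\end{equation}

Since $e$ commutes with $G$, it extends to a locally constant function $e(\xi,\xi')$ on pairs of points of $X^\circ$ in the same fiber of $z$. It therefore acts on functions, by $(ef)(\xi)=\sum_{\xi'}e(\xi,\xi')f(\xi')$. It also acts on singular chains of $X^\circ$: a simplex $\sigma$ goes to $\sum e(\sigma,\sigma')\sigma'$, the sum being over the $m$ lifts $\sigma'$ of $z\circ\sigma$. This action commutes with the boundary, so $e\gamma$ is a rational cycle. For $f$ holomorphic near $z^{-1}(z(\gamma))$, we have
\begin{equation}\label{adjoint}
\int_{e\gamma}f\,dz=\int_\gamma(ef)\,dz.
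\end{equation}

\begin{prop}\label{criterion}
The function $\cC_\Omega$ is algebraic if and only if $[e\gamma]=0$ in $H_1(X,\Q)$.
\end{prop}

\begin{proof}
We follow the residue and monodromy arguments of \cite{PRY} and \cite[\S\S2--3]{HS}. The projector $e$ takes the place of the hypothesis on $G$.

By \eqref{ew} and \eqref{adjoint}, we may replace $\gamma$ by $e\gamma$ in \eqref{cauchy}. If $e\gamma$ bounds a rational $2$-chain in $X$, then for $t$ near $b$ the integral is a fixed rational linear combination of the residues of $w\,dz/(t-z)$. The residues over $t$ are the $-w_i(t)$, and those over $B$ are rational functions of $t$. Hence $\cC_\Omega$ is algebraic.

Conversely, suppose that $\cC_\Omega$ is algebraic. Let $\lambda$ be a loop in $\C-B$ based at $b$, transverse to $z(\gamma)$, with trivial image in $G$. Its lifts $\lambda_1,\dots,\lambda_m$ are closed. Put $c_i=\lambda_i\cdot\gamma$. Each time the moving pole on $\lambda_i$ crosses $\gamma$, the continuation of \eqref{cauchy} acquires the residue at that pole, with the sign of the crossing. Continuation along $\lambda^k$ therefore takes $\cC_\Omega$ to
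\[\cC_\Omega\pm k\sum_ic_iw_i.\]
An algebraic function has finitely many branches, so $\sum c_iw_i=0$. Also $\sum c_i=\lambda\cdot z(\gamma)=0$, as this is an intersection number of two cycles in the plane. Thus $(c_i)\in K$. Counting crossings over each point of $\lambda\cap z(\gamma)$, and using the symmetry of $e$, we get
\[\lambda_1\cdot e\gamma=\sum_je_{1j}c_j=0.\]
If $\alpha$ is any loop in $X^\circ$ based at $(b,w_1(b))$, then some power of $z\circ\alpha$ has trivial image in $G$. So the classes $[\lambda_1]$ span $H_1(X,\Q)$. The intersection pairing on $X$ is nondegenerate, and hence $[e\gamma]=0$.
\end{proof}

\begin{cor}\label{prime}
Suppose that the hyperplane $\sum a_i=0$ in $\Q^m$ is an irreducible $\Q[G]$-module. Then $\cC_\Omega$ is algebraic if and only if $[\gamma]=0$. In particular, this equivalence holds whenever $m$ is prime.
\end{cor}

\begin{proof}
Since $w_1\ne w_2$, the submodule $K$ of the hyperplane is proper. So $K=0$ and $e=1$. If $m$ is prime, the transitive group $G$ contains an $m$-cycle. Its characteristic polynomial on the hyperplane is the $m$th cyclotomic polynomial, which is irreducible over $\Q$.
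\end{proof}

The use of rational invariant subspaces of the permutation module is familiar from the polynomial moment problem \cite{PM}. When $K\neq0$, Proposition \ref{criterion} does not by itself tell us which ovals have algebraic transform.

\begin{ques}\label{question}
Can a nonseparating oval satisfy $[e\gamma]=0$?
\end{ques}

We shall see that the answer is no for nonsingular curves, and yes in general.

\section{Ovals of nonsingular curves}\label{smooth}

In this section, we assume that the projective closure of $P=0$ in $\PP^2$ is nonsingular. We make no assumption on $G$, or on the position of the curve with respect to the line at infinity and the circular points.

\begin{prop}\label{fixed form}
If $d\ge3$, then $e(1/P_w)=1/P_w$ on $X^\circ$.
\end{prop}

To prove this we need some notation. Let $\bP(z_0,z,w)$ be the homogenization of $P$. We abbreviate it to $\bP(w)$. The point $(0:0:1)$ has multiplicity $\delta=d-m$ on the curve, so $\delta\in\{0,1\}$. We have
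\[\bP(w)=\ell w^m+(\text{lower powers of }w),\]
where $\ell\ne0$ is a form of degree $\delta$ in $z_0,z$. With a new variable $v$, put
\[Q=\frac{\bP(w)-\bP(v)}{w-v}\in\C[z_0,z,w,v].\]
This is a form of degree $d-1$, symmetric in $w$ and $v$. As a polynomial in $v$, it has degree $m-1$ and leading coefficient $\ell$. When we evaluate a form at $z=t$, it is understood that $z_0=1$. For polynomials in one variable, the link between factors of this difference quotient and monodromy is classical; see \cite{Fried}.

Let $T$ be a set of pairs $(i,j)$ with $i\ne j$, which is stable under $G$ and under $(i,j)\mapsto(j,i)$. Put $T(i)=\{j\mid(i,j)\in T\}$. By transitivity, $k=|T(i)|$ does not depend on $i$. The proposition will be deduced from the next lemma.

\begin{lem}\label{lifting}
Assume that $k\ge1$. There is a form $A\in\C[z_0,z,w,v]$ of degree $k+\delta$, which has degree $k$ in $v$ with leading coefficient $\ell$, such that
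\begin{equation}\label{A roots}
A(t,w_i(t),v)=\ell(t)\prod_{j\in T(i)}(v-w_j(t))\qquad\text{for all }i,
\end{equation}
and such that $A$ divides $\ell Q$ in the polynomial ring $\C[z_0,z,w,v]$.
\end{lem}

\begin{proof}
If $k=m-1$, take $A=Q$. So assume that $k'=m-1-k\ge1$, and let $T'$ be the complement of $T$ among the pairs with $i\neq j$.

The ring $S=\C[z_0,z,w]/(\bP)$ is normal by Serre's criterion, because it defines a surface in $\C^3$ which is singular only at the origin. Let $L$ be its field of fractions. The coefficients of $\prod_{j\in T(1)}(v-w_j)$ are fixed by the stabilizer of $1$ in $G$, so they lie in $\C(t,w_1)=\C(X)$. Homogenizing, we obtain a monic polynomial $F\in L[v]$ which is homogeneous of degree $k$. Define $F'$ in the same way from $T'$. Then
\[Q=\ell FF'\quad\text{in }L[v].\]

Let $\nu$ be the valuation at a height one prime of $S$. Extend it to $L[v]$ by taking the minimum over the coefficients. By Gauss's lemma it is additive on products. As $\nu(Q)\ge0$ and $F'$ is monic,
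\[\nu(\ell F)=\nu(Q)-\nu(F')\ge0.\]
Normality gives $\ell F\in S[v]$, and likewise $\ell F'\in S[v]$. Their degrees $k+\delta$ and $k'+\delta$ are less than $d$, so they have unique homogeneous lifts $A$ and $A'$ to the polynomial ring. These have degrees $k$ and $k'$ in $v$, with leading coefficient $\ell$. Formula \eqref{A roots} holds for $i=1$ by construction, and for all $i$ by analytic continuation.

The form $AA'-\ell Q$ has degree $d-1+\delta$ and is divisible by $\bP(w)$. If $\delta=0$ it must vanish, and we are done. If $\delta=1$, we have
\begin{equation}\label{defect}
AA'=\ell Q+\kappa\,\bP(w)
\end{equation}
for a constant $\kappa$. It remains to show that $\kappa=0$.

The right side of \eqref{defect} has degree at most $m=k+k'+1$ in $w$. Hence $\deg_wA\le k$ or $\deg_wA'\le k'$. The claim $\kappa=0$ is symmetric in $T$ and $T'$, so we may assume the former. Write $*$ for the operation of exchanging $w$ and $v$. Then $A^*$ has degree at most $k$ in $v$. By \eqref{A roots} and the symmetry of $T$, its image in $L[v]$ vanishes at the $k$ distinct roots of $F$. This image is therefore $aF$, where the linear form $a(z_0,z,w)$ is the coefficient of $v^k$ in $A^*$. So $\ell A^*-aA$ is divisible by $\bP(w)$. Its degree is $k+2\le m<d$, and we conclude that
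\[\ell A^*=aA.\]

If the linear form $\ell$ divides $A$, then it divides $\kappa\bP(w)$ by \eqref{defect}, and $\kappa=0$. Otherwise $\ell$ divides $a$, and $A^*=\mu A$ for a constant $\mu$. Subtracting from \eqref{defect} its image under $*$, we find
\[A\,(A'-\mu A'^*)=\kappa\,(w-v)\,Q.\]
Suppose that $\kappa\ne0$. Then $A$ divides $(w-v)Q$, so by \eqref{defect} it divides $(w-v)\bP(w)$. As $\bP$ is irreducible, the divisors of this last form have degree $0$, $1$, $d$ or $d+1$. But $2\le\deg A=k+1\le d-2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fixed form}]
For $(t,s)$ near $(b,0)$, let $w_i(t,s)$ be the root of $P(t,w)=s$ with $w_i(t,0)=w_i(t)$. Subtracting a constant from $P$ does not change its difference quotient. Hence
\[Q(t,w_i(t,s),v)=\ell(t)\prod_{j\ne i}(v-w_j(t,s)).\]
Let $T$ and $A$ be as in Lemma \ref{lifting}. Since $A$ divides $\ell Q$ as a polynomial, the roots of $A(t,w_i(t,s),v)$ are $k$ of the $w_j(t,s)$. These functions take distinct values, so by \eqref{A roots} and continuity the roots are those with $j\in T(i)$. If $A_{k-1}$ denotes the coefficient of $v^{k-1}$ in $A$, it follows that
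\begin{equation}\label{trace}
\ell(t)\sum_{j\in T(i)}w_j(t,s)=-A_{k-1}(t,w_i(t,s)),\qquad\deg A_{k-1}\le1+\delta\le2.
\end{equation}

The matrix $e$ is symmetric and satisfies $e_{gi,gj}=e_{ij}$ for $g\in G$. So it is a linear combination of the identity and of the incidence matrices of sets $T$ as above. By \eqref{trace}, there is a polynomial $E(z,w)$ of degree at most $2$ such that
\[\ell(t)\Big(\sum_je_{ij}w_j(t,s)-w_i(t,s)\Big)=E(t,w_i(t,s))\qquad\text{for all }i.\]
At $s=0$ the left side vanishes by \eqref{ew}. Thus $E$ vanishes on an irreducible curve of degree $d\ge3$, and $E=0$. We have shown that
\[\sum_je_{ij}w_j(t,s)=w_i(t,s)\]
for all small $s$. Now differentiate at $s=0$, using $\partial w_i/\partial s=1/P_w(t,w_i)$. This gives the assertion over a neighborhood of $b$, and hence on all of $X^\circ$.
\end{proof}

We can now prove our first main result.

\begin{thm}[Characterization of ellipses]\label{nonsingular}
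Let $p=0$ be a real plane curve whose complex projective closure is nonsingular. Let $\Omega$ be the interior of one of its ovals, or a bounded component of $\{p\ne0\}\subset\R^2$. Then $\cC_\Omega$ is algebraic if and only if $\partial\Omega$ is an ellipse.
\end{thm}

\begin{proof}
The boundary is an ellipse exactly when $d=2$. In that case $X\simeq\PP^1$, and $\cC_\Omega$ is algebraic by Proposition \ref{criterion}.

Let $d\ge3$. Then $\omega=dz/P_w$ is a holomorphic form on $X$. Let $n$ be the outward unit normal to $\partial\Omega$, viewed as a complex number. Along $\partial\Omega$ we have
\[dz=in\,|dz|,\qquad P_w=\tfrac12(p_x+ip_y)=\pm\tfrac12|\nabla p|\,n.\]
Under either assumption on $\Omega$, the sign is constant on $\partial\Omega$. By \eqref{adjoint} and Proposition \ref{fixed form},
\[\int_{e\gamma}\omega=\int_\gamma\omega=\pm2i\int_{\partial\Omega}\frac{|dz|}{|\nabla p|}\ne0.\]
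So $[e\gamma]\ne0$, and $\cC_\Omega$ is not algebraic by Proposition \ref{criterion}.
\end{proof}

\begin{rmk}
The case $K\ne0$ does occur for nonsingular curves, and the theorem then depends on the density being uniform. Take $\Omega=\{x^4+y^4<1\}$, so that
\[P=\tfrac18(z^4+6z^2w^2+w^4)-1.\]
With the roots ordered so that $w_2=-w_1$ and $w_4=-w_3$, we have $(1,1,-1,-1)\in K$. By Theorem \ref{nonsingular}, $\cC_\Omega$ is transcendental. However, $z\mapsto z^2$ maps $\Omega$ two-to-one onto the elliptic domain $\Omega'=\{x^2+y^2/2<1\}$. Hence the weighted transform
\[\frac1\pi\int_\Omega\frac{|z|^2\,dx\,dy}{t-z}=\frac t2\,\cC_{\Omega'}(t^2)\]
is algebraic.
\end{rmk}

\section{Nonseparating ovals with algebraic transform}\label{singular}

We now allow the curve to have singular points away from the oval. Fix an integer $N\ge2$ and put $\rho=e^{2\pi i/N}$. We say that a rational function $R$ is \emph{$N$-admissible} if it is holomorphic and injective on a neighborhood of the closed unit disc, and
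\begin{equation}\label{admissible}
R(0)=R(\infty)=0,\qquad\sum_{j=0}^{N-1}R(\rho^j\zeta)=0.
\end{equation}
For $0<\ve<1$, put $q=\ve e^{\pi i/N}$ and
\[z(\zeta)=\sum_{r\in\Z}R(q^r\zeta),\qquad w(\zeta)=\overline{z(1/\bar\zeta)}.\]
Since $R$ vanishes at $0$ and $\infty$, these are meromorphic functions on $\C^\times$.

\begin{prop}\label{construction}
Let $R$ be $N$-admissible. As $\ve\to0$, the function $z$ tends to $R$ uniformly near the unit circle. For small $\ve$, it maps the unit circle diffeomorphically onto an oval of an irreducible real algebraic curve with
\[X=\C^\times/q^{N\Z},\qquad m=N\deg R.\]
This oval is nonseparating, and its interior has algebraic exterior Cauchy transform.
\end{prop}

\begin{proof}
Clearly $z(q\zeta)=z(\zeta)$. Since $q=\rho\bar q$, this gives
\begin{equation}\label{shift}
w(q^j\zeta)=\overline{z(\rho^j/\bar\zeta)}\qquad(j\in\Z).
\end{equation}
So both $z$ and $w$ descend to the elliptic curve $X=\C^\times/q^{N\Z}$. Let $h$ be the translation of $X$ given by multiplication by $q$. By \eqref{admissible} and \eqref{shift},
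\begin{equation}\label{symmetry}
z\circ h=z,\qquad\sum_{j=0}^{N-1}w\circ h^j=0.
\end{equation}

Consider the annulus $U=\{\ve^{1/2}\le|\zeta|\le\ve^{-1/2}\}$, which is a fundamental domain for $q^\Z$. We have $R(\zeta)=O(|\zeta|)$ at $0$ and $R(\zeta)=O(|\zeta|^{-1})$ at $\infty$. For small $\ve$, the function $z-R$ is therefore holomorphic on $U$ and uniformly $O(\ve^{1/2})$ there. This proves the convergence. Counting poles, we see that $z$ has degree $\deg R$ on $\C^\times/q^\Z$, and so has degree $N\deg R$ on $X$.

For small $\ve$, we claim that $z'\ne0$ on the unit circle, and that
\begin{equation}\label{injective}
|\zeta_0|=1,\quad\ve^{1/2}\le|\zeta|\le1,\quad z(\zeta)=z(\zeta_0)\quad\Longrightarrow\quad\zeta=\zeta_0.
\end{equation}
Indeed, $z\to R$ with derivatives near the unit circle, where $R'\ne0$. So $z$ is injective on discs of a fixed radius centered on the circle. The hypotheses of \eqref{injective} give $R(\zeta)-R(\zeta_0)=O(\ve^{1/2})$. Since $R$ is injective on the closed unit disc, $\zeta$ lies in the disc about $\zeta_0$. This proves the claim. In particular, $\Gamma=z(\{|\zeta|=1\})$ is a smooth Jordan curve.

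Next we identify the normalization of the image of $(z,w)$. Suppose that $|\zeta_0|=1$ and $(z,w)(\zeta')=(z,w)(\zeta_0)$. Write $\zeta'=q^j\zeta$ with $\zeta\in U$. By \eqref{shift},
\[z(\zeta)=z(\rho^j/\bar\zeta)=z(\zeta_0).\]
One of the points $\zeta,\ \rho^j/\bar\zeta$ of $U$ has modulus at most $1$, and so equals $\zeta_0$ by \eqref{injective}. Then both have modulus $1$, and both equal $\zeta_0$. This forces $\rho^j=1$, so $\zeta'=\zeta_0$ in $X$.

Thus the point $(z,w)(\zeta_0)$ has a single preimage in $X$, at which $dz\ne0$. It follows that $X$ maps birationally onto its image, and that the image is nonsingular at this point. The image is stable under $(z,w)\mapsto(\bar w,\bar z)$, so it has a real equation $p=0$. On the unit circle $w=\bar z$, and hence $\Gamma$ is an oval of this curve. Its lift $\gamma$ is the unit circle, which is not homologous to zero in $X$.

Finally, let $\Omega$ be the interior of $\Gamma$, and put $\eta_t=w\,dz/(t-z)$. For large $t$, this form has no poles on the circles $h^j\gamma$, by \eqref{shift}. By \eqref{symmetry}, $\sum_j(h^j)^*\eta_t=0$. Therefore
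\[\cC_\Omega(t)=\frac1{2\pi i}\int_{\gamma'}\eta_t,\qquad\gamma'=\gamma-\frac1N\sum_{j=0}^{N-1}h^j\gamma.\]
Translations act trivially on $H_1(X,\Q)$, so $\gamma'$ bounds a rational $2$-chain. As in the proof of Proposition \ref{criterion}, the residue theorem shows that $\cC_\Omega$ is algebraic.
\end{proof}

This answers Question \ref{question}. It also shows that the primality condition in Corollary \ref{prime} cannot be weakened.

\begin{thm}\label{degrees}
Let $m\ge2$. There is a nonseparating oval with algebraic exterior Cauchy transform, on an irreducible curve of degree $m$ in $w=\bar z$, if and only if $m$ is composite.
\end{thm}

\begin{proof}
For prime $m$ there is none, by Corollary \ref{prime}. If $m$ is composite, write $m=Nk$ with $k\ge2$, where either $N\ge3$ or $N=k=2$. By Proposition \ref{construction}, it suffices to find an $N$-admissible function of degree $k$.

Divide $\{1,\dots,k\}$ into blocks of size $2$ or $3$. Each block has at most $N$ elements. We can thus choose distinct $u_1,\dots,u_k\in\C^\times$ such that $u_\nu^N$ is constant on each block. Choose nonzero numbers $c_\nu$ whose sum over each block is zero, and such that $\sum c_\nu u_\nu\ne0$. A general choice with zero block sums will do. Put
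\[R_0(\zeta)=\sum_{\nu=1}^kc_\nu\frac{u_\nu\zeta}{1-u_\nu\zeta}.\]
This function has degree $k$ and vanishes at $0$ and $\infty$. Moreover,
\[\sum_{j=0}^{N-1}R_0(\rho^j\zeta)=N\sum_\nu c_\nu\frac{(u_\nu\zeta)^N}{1-(u_\nu\zeta)^N}=0.\]
Since $R_0'(0)\ne0$, the function $R(\zeta)=R_0(\tau\zeta)$ is $N$-admissible for small $\tau>0$.
\end{proof}

\begin{thm}\label{density}
Every smooth Jordan curve in the plane is a $C^\infty$ limit of nonseparating ovals of curves of geometric genus one, whose interiors have algebraic exterior Cauchy transforms.
\end{thm}

\begin{proof}
Translations of the plane preserve all the properties in question, so we may assume that the curve surrounds $0$. A Riemann map of its interior fixing $0$ extends to a smooth embedding of the closed disc, by the Kellogg--Warschawski theorem. Dilating the variable and truncating the Taylor series, we approximate it in any given $C^r$ norm by a polynomial $\varphi$ with $\varphi(0)=0$ which is injective near the closed disc. Take $N>\deg\varphi$ and put
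\[R(\zeta)=\frac{\varphi(\zeta)}{1-\tau\zeta^N},\qquad\tau>0.\]
No exponent occurring in $\varphi$ is divisible by $N$, so \eqref{admissible} holds. For small $\tau$, the function $R$ is $N$-admissible and is $C^r$ close to $\varphi$ on the circle. Now apply Proposition \ref{construction} with $\ve$ small.
\end{proof}

\section{Concluding remarks}\label{concluding}

We first give an example in the smallest possible degree $m=4$, which can be checked independently of the preceding sections. For small real $\beta\ne0$, the curve
\begin{equation}\label{octic}
|z|^8+4\beta|z|^4\re z^2+2\beta^2\re z^4-4\beta\im z^2=1
\end{equation}
has a convex oval close to the unit circle. Let $\Omega$ be its interior. Here
\[P=(z^2+\beta)^2w^4+2\beta(z^4-i)w^2+(\beta z^2+i)^2.\]
Using principal square roots, put
\[s_1=\sqrt{\beta^2+i+2i\beta z^{-2}},\qquad s_2=\sqrt{-\beta^2-i-2\beta z^2}.\]
Then $s_1$ is holomorphic for $\frac12\le|z|\le\infty$, and $s_2$ is holomorphic for $|z|\le2$. On the oval we have
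\[(z^2+\beta)w+\frac{\beta z^2+i}{w}=\sqrt2\,zs_1,\qquad(z^2+\beta)w-\frac{\beta z^2+i}{w}=\sqrt2\,zs_2.\]
Indeed, the square of either identity is the equation $P=0$, and the signs are fixed by continuity from $\beta=0$. Adding them gives
\[\bar z=w=\frac{z\,(s_1+s_2)}{\sqrt2\,(z^2+\beta)}.\]

The term with $s_1$ is holomorphic outside $\Omega$ and vanishes at infinity, so \eqref{cauchy} reproduces it. The term with $s_2$ is meromorphic in $\Omega$, and contributes its principal parts at $z^2=-\beta$. We obtain
\[\cC_\Omega(t)=\frac{t}{\sqrt2\,(t^2+\beta)}\Big(\sqrt{\beta^2+i+2i\beta t^{-2}}+\sqrt{\beta^2-i}\Big).\]

The quadratic polynomials $(zs_1)^2$ and $s_2^2$ have four distinct roots in all. Hence $\C(z,w)=\C(z,s_1,s_2)$ has degree $4$ over $\C(z)$. The coefficients of $P$ in $w$ have no common factor, so $P$ is irreducible. The form $dz/(zs_1s_2)$ is the pullback of a holomorphic form on an elliptic curve, so it is holomorphic on $X$. Its integral over $\gamma$ tends to $2\pi i$ as $\beta\to0$. The oval \eqref{octic} is therefore nonseparating.

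Although such examples are dense, each affine equivalence class contains only finitely many of them up to similarity. To see this, note that a real linear change of coordinates, taken up to similarity, amounts to choosing a conjugate pair of nonreal points on the line at infinity as centers of projection. By a theorem of Pirola and Schlesinger \cite{PS}, the projection of an irreducible plane curve from a point outside it has the full symmetric group as its monodromy, with finitely many exceptions. Outside a finite set of centers, \cite[Thm. 1.2]{HS} or Corollary \ref{prime} then applies.

For singular curves, Proposition \ref{criterion} is a criterion and not a list. All the examples of \S\ref{singular} come from a translation of $X$ which fixes $z$ and under which $w$ has trace zero. We do not know whether a nonseparating oval can have algebraic transform when $G$ is primitive.

\end{document}
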